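\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Fel}{\mathbb{F}_{11}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\XDt}{X_{D_{10}}(11)}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}

\title{Local-global principle for 11-isogenies over quadratic fields via $X_0(11)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
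\keywords{Local-global principle, isogenies of elliptic curves, exceptional primes, Shimura covering, complex multiplication}
\subjclass[2020]{Primary 11G05, 11G18, Secondary 11G15, 14G05}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gajovi\'c, Hanselman and Koutsianas on $11$-isogenies: if an elliptic curve $E$ over a quadratic field $K$ has an $11$-isogeny modulo almost every prime, then the modular polynomial $\Phi_{11}(x,j(E))$ has a root in $K$. The proof uses the group law on the elliptic curve $X_0(11)$ and needs no computer. It also shows that $E$ has an $11$-isogeny with Galois-stable kernel, except for exactly five pairs $(K,j(E))$, all with complex multiplication.
\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic curve $E$ over a number field $K$, with absolute Galois group $G_K$, and a prime $\ell$. We call a subgroup of order $\ell$ of $E[\ell]$ a \textit{line}. The $K$-rational $\ell$-isogenies from $E$ correspond to the $G_K$-stable lines. Such an isogeny survives reduction at every good prime, and the local-global problem concerns the opposite implication.

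\begin{question}\label{question:main}
Suppose that, for all $\fp$ in a set of primes of $K$ of density $1$, the reduction of $E$ at $\fp$ has an $\ell$-isogeny over the residue field. Must $E$ have an $\ell$-isogeny over $K$?
\end{question}

We refer to the assumption in Question~\ref{question:main} as the \textit{local condition}. The question is due to Sutherland \cite{Sutherland12}. When the answer is ``no'' and $j(E)\neq 0,1728$, the pair $(\ell,j(E))$ and the prime $\ell$ are said to be \textit{exceptional for $K$}. Sutherland described the Galois images of exceptional curves when $K$ does not contain the quadratic subfield of $\QQ(\zeta_\ell)$, and found that $\QQ$ has a single exceptional pair. Banwait and Cremona \cite{BanwaitCremona14} described the images over the other fields, and Anni \cite{Anni14} showed that each number field has finitely many exceptional primes.

According to \cite[Conjecture 1.14]{BanwaitCremona14}, no quadratic field should have $11$ as an exceptional prime. This is the main theorem of Gajovi\'c, Hanselman and Koutsianas \cite[Theorem 7]{GHK25}. Their proof, the only earlier one we know of, finds the quadratic points of the genus $6$ modular curve $\XDt$ by computer, using an explicit model, a finite index subgroup of the Mordell-Weil group of its Jacobian, relative symmetric Chabauty and a Mordell-Weil sieve. It ends by checking that the modular polynomial $\Phi_{11}(x,j_0)$ has a root in $K$ for each $j$-invariant $j_0$ that remains.

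\begin{remark}\label{rmk:meaning}
This last step determines the sense in which the theorem holds. We have
\[
\Phi_\ell(x,j(E))=\prod_{C}\bigl(x-j(E/C)\bigr),
\]
where $C$ runs over the lines, and in \cite{Sutherland12} and \cite[Section 7]{GHK25} a root in $K$ serves as the criterion for an $\ell$-isogeny over $K$. A stable line gives a root in $K$, and a simple root in $K$ comes from a stable line. A multiple root, which can occur only if $E$ has complex multiplication (CM), may instead come from two conjugate lines. We prove the theorem in the form established in \cite{GHK25}, and we also determine exactly when a stable line exists.
\end{remark}

Our main purpose is to give a short proof of the following statement.

\begin{theorem}\label{thm:main}
Let $K$ be a quadratic field and let $E/K$ be an elliptic curve that satisfies the local condition for $\ell=11$. Then $\Phi_{11}(x,j(E))$ has a root in $K$. Thus, with the criterion used in \cite{GHK25}, there is no quadratic field for which $11$ is exceptional.
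\end{theorem}

The root is explicit: if there is no stable line, it is the Galois conjugate of $j(E)$. Combining this with basic CM theory gives a sharp result about stable lines.

\begin{theorem}\label{thm:kernels}
Let $K$ be a quadratic field. An elliptic curve $E/K$ satisfies the local condition for $\ell=11$ and has no $G_K$-stable line if and only if $(K,j(E))$ appears in Table~\ref{table:CM}.
\end{theorem}

\begin{table}[ht]
\begin{tabular}{c c c}
$K$ & $j(E)$ & CM discriminant $D$\\ \hline\hline
\rule{0pt}{2.6ex}$\QQ(\sqrt{77})$ & $-3375$ & $-7$\\
$\QQ(\sqrt{77})$ & $16581375$ & $-28$\\
$\QQ(\sqrt{22})$ & $8000$ & $-8$\\
$\QQ(\sqrt{209})$ & $-884736$ & $-19$\\
$\QQ(\sqrt{473})$ & $-884736000$ & $-43$
\end{tabular}
\medskip
\caption{The five cases in which no root in $K$ comes from a stable line.}\label{table:CM}
\end{table}

\begin{remark}
Consequently, if a $K$-rational isogeny is required to have a $G_K$-stable kernel, as is usual, then \cite[Conjecture 1.14]{BanwaitCremona14} and \cite[Theorem 7]{GHK25} are false as worded, and they become true once these five cases are excluded. The mechanism behind the five cases was found by Vogt \cite{Vogt20}. She showed that a curve with CM field $F$ satisfies the local condition whenever $\ell\equiv3\pmod 4$ splits in $F$ and $KF=K(\sqrt{-\ell})$, and used this to correct \cite[Lemma 6.1]{Anni14}.
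\end{remark}

We do not need the quadratic points of $\XDt$, but we recover them as a by-product. The next result is \cite[Theorem 8]{GHK25}, stated without coordinates.

\begin{theorem}\label{thm:points}
The points of degree at most $2$ on $\XDt$ form six conjugate pairs: a pair of cusps over $\QQ(\sqrt{-11})$, and one pair for each row of Table~\ref{table:CM}, with the field and $j$-invariant given there.
\end{theorem}

The idea is to work on $X_0(11)$, which has genus $1$, at the price of passing to the quartic field $K(\sqrt{-11})$. An exceptional curve gives a point $Q$ of $X_0(11)$ over that field. The trace of $Q$ down to $\QQ(\sqrt{-11})$ lies in a group of order $5$, and the Weil pairing, read through the covering $X_1(11)\to X_0(11)$, tells us which element it is. The answer says that the conjugate of $Q$ is its image under the Atkin-Lehner involution, so $E$ is $11$-isogenous to its own conjugate.

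The proof of Theorem~\ref{thm:main} is complete in Section~\ref{sec:proof}. Its only numerical input is the Mordell-Weil groups of two elliptic curves over $\QQ$, of conductors $11$ and $121$, which we take from Cremona's tables. Section~\ref{sec:CM} deduces Theorems~\ref{thm:kernels} and~\ref{thm:points}.

\section{Acknowledgments}

Several ingredients are borrowed. Lemma~\ref{lemma:group} is the case $\ell=11$ of \cite[Theorem 1, Lemma 1]{Sutherland12} and \cite[Proposition 1.3]{BanwaitCremona14}; we include a direct proof. The use of the Shimura covering and of isogeny characters to study points on $X_0(\ell)$ goes back to Mazur \cite{Mazur77,Mazur78}. Adding conjugate points on an elliptic curve of rank $0$ is a standard device, applied at level $11$ by Michaud-Rodgers \cite{MichaudRodgers22} to the non-split Cartan curve. Bruin and Najman \cite{BruinNajman15} obtain isogenies between conjugate elliptic curves from quadratic points on which conjugation acts as an Atkin-Lehner involution.

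\section{The projective image modulo $11$}\label{sec:image}

From now on $\ell=11$ and $L=\QQ(\sqrt{-11})$. Let $H\subseteq\PGL_2(\Fel)$ be the group through which $G_K$ acts on the twelve lines of $E[11]$. By the Chebotarev density theorem, the local condition holds if and only if every element of $H$ fixes a line. By the Weil pairing, the determinant of $G_K$ on $E[11]$ is the mod $11$ cyclotomic character. In particular, $g\in G_K$ has square determinant if and only if it fixes $\sqrt{-11}$.

A \textit{$D_{10}$-structure} on $E/K$ is an ordered pair $(C_1,C_2)$ of distinct lines such that each $g\in G_K$ stabilises both lines if it fixes $\sqrt{-11}$, and exchanges them otherwise.

\begin{lemma}\label{lemma:group}
If $E/K$ satisfies the local condition and has no $G_K$-stable line, then $\sqrt{-11}\notin K$ and $E/K$ has a $D_{10}$-structure.
\end{lemma}

\begin{proof}
Every element of $H$ fixes a line but $H$ does not, so $H$ is not cyclic. An element of order $11$ has orbits of sizes $1$ and $11$, so if $H$ contained one it would be transitive. This is impossible, because by Jordan's lemma a transitive group on more than one point has an element without fixed points. Hence $11\nmid\#H$, and every element of $H$ is diagonalisable over $\Fel$.

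Let $H_0=H\cap\PSL_2(\Fel)$. This is the image of $G_{KL}$, and it has index at most $2$ in $H$. The ratio of the eigenvalues of an element of $H_0$ is a square in $\Fel^*$, so the order of that element divides $5$. As $\#\PSL_2(\Fel)=660$, it follows that $\#H_0$ is $1$ or $5$. Since $H$ is not cyclic, we must have $\#H_0=5$ and $[H:H_0]=2$. In particular $\sqrt{-11}\notin K$.

The normal subgroup $H_0$ fixes exactly two lines. The group $H$ permutes them and fixes neither, so the elements outside $H_0$ exchange them.
\end{proof}

\section{The Mordell-Weil group of $X_0(11)$}\label{sec:MW}

The modular curves $X_1(11)$ and $X_0(11)$ over $\QQ$ classify pairs $(E,P)$ and $(E,C)$, where $P$ is a point of order $11$ and $C$ is a line. Both have genus $1$. The Shimura covering
\[
\pi\colon X_1(11)\to X_0(11),\qquad (E,P)\mapsto(E,\langle P\rangle),
\]
is Galois of degree $5$. Its group is $\Delta=\Fel^*/\{\pm1\}$, acting by the diamond operators $\langle d\rangle(E,P)=(E,dP)$, which are defined over $\QQ$. We take a rational cusp as the origin of $X_1(11)$ and its image as the origin of $X_0(11)$. Then $\pi$ is an isogeny of elliptic curves over $\QQ$.

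\begin{proposition}\label{prop:MW}
We have $X_0(11)(L)=X_0(11)(\QQ)\simeq\ZZ/5\ZZ$.
\end{proposition}

\begin{proof}
The curve $X_0(11)$ and its quadratic twist by $-11$ are
\[
y^2+y=x^3-x^2-10x-20\qquad\text{and}\qquad y^2+y=x^3-x^2-1250x+31239.
\]
These are 11A1 and 121D2 in \cite[Table 1]{Cremona97}, and their groups of rational points have order $5$ and $1$ respectively.\footnote{The group $X_0(11)(L)$ is also recorded directly in \cite{LMFDB}, under the label 2.0.11.1-11.1-a2.} If $T\in X_0(11)(L)$ has conjugate $\bar T$, then $T-\bar T$ corresponds to a rational point of the twist. Hence $T=\bar T$.
\end{proof}

Let $w(E,C)=(E/C,E[11]/C)$ be the Atkin-Lehner involution of $X_0(11)$. It is defined over $\QQ$, so $c=w(0)$ is a rational point. Like every involution of a curve of genus $1$, it has the form $Q\mapsto c\pm Q$. The plus sign would make $c$ a rational point of order $2$, so
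\begin{equation}\label{eq:w}
w(Q)=c-Q.
\end{equation}

The covering transformations of an isogeny are the translations by its kernel. Hence $d\mapsto\langle d\rangle(0)$ identifies $\Delta$ with $\ker\pi$, and all points of $\ker\pi$ are rational. For a number field $M$, the connecting homomorphism of $\pi$ in Galois cohomology is therefore a group homomorphism
\[
\delta\colon X_0(11)(M)\to\Hom(G_M,\Delta),
\]
characterised by $g(R)=\langle\delta(Q)(g)\rangle R$ for $g\in G_M$ and $\pi(R)=Q$. Suppose that $E$ is defined over $M$ and that $G_M$ acts on a line $C=\langle P\rangle$ through a character $\lambda$. Taking $R=(E,P)$, we find
\begin{equation}\label{eq:delta}
\delta(E,C)=\lambda\bmod\pm1.
\end{equation}

\begin{lemma}\label{lemma:delta}
Suppose $[M:\QQ]\leq4$, and let $E/M$ be an elliptic curve with two distinct $G_M$-stable lines $C_1$ and $C_2$. Then
\[
\delta\bigl((E,C_1)+(E,C_2)\bigr)=\delta(c),
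\]
and $\delta$ is injective on $X_0(11)(\QQ)$.
\end{lemma}

\begin{proof}
Put $Q_i=(E,C_i)$. The $G_M$-modules $C_2$ and $E[11]/C_1$ are isomorphic, so $\delta(Q_2)=\delta(wQ_1)$ by \eqref{eq:delta}. By \eqref{eq:w} we get $\delta(Q_1+Q_2)=\delta(Q_1+wQ_1)=\delta(c)$.

By \eqref{eq:delta} and the Weil pairing, $\delta(Q_1+Q_2)$ is the cyclotomic character modulo $\pm1$. This character is non-trivial on $G_M$, because $M$ cannot contain the quintic field $\QQ(\zeta_{11})^+$. Thus $\delta(c)$ is non-trivial. As $X_0(11)(\QQ)$ has prime order and contains $c$, the map $\delta$ is injective on it.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proposition}\label{prop:key}
Let $K\neq L$ be a quadratic field with non-trivial automorphism $\sigma$, and let $(C_1,C_2)$ be a $D_{10}$-structure on $E/K$. Then
\[
j(E/C_1)=j(E/C_2)=\sigma(j(E)).
\]
\end{proposition}

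\begin{proof}
Let $M=KL$. Extend $\sigma$ to $M$ so that it fixes $L$, and let $\tau$ generate $\Gal(M/K)$. Then $\Gal(M/\QQ)=\{1,\sigma,\tau,\sigma\tau\}$. Consider the point $Q=(E,C_1)\in X_0(11)(M)$, for which $\tau Q=(E,C_2)$.

The point $T=Q+\sigma Q$ is defined over $L$, so it is rational by Proposition~\ref{prop:MW}. Therefore
\[
2T=T+\tau T=(Q+\tau Q)+(\sigma Q+\sigma\tau Q).
\]
The points $Q$ and $\tau Q$ come from two distinct $G_M$-stable lines on $E$. Applying a lift of $\sigma$ to $\bar\QQ$, we see that $\sigma Q$ and $\sigma\tau Q$ come from two distinct $G_M$-stable lines on the conjugate curve $E^\sigma$. Lemma~\ref{lemma:delta} applies to both brackets and gives $\delta(2T)=\delta(2c)$. Since $\delta$ is injective on $X_0(11)(\QQ)\simeq\ZZ/5\ZZ$, we conclude that $T=c$. By \eqref{eq:w}, this means that
\[
\sigma Q=c-Q=w(Q).
\]
Taking $j$-invariants gives $\sigma(j(E))=j(E/C_1)$. The same argument applies to $(C_2,C_1)$.
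\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $E$ has a $G_K$-stable line $C$, then $j(E/C)\in K$ is a root of $\Phi_{11}(x,j(E))$. Otherwise, Lemma~\ref{lemma:group} and Proposition~\ref{prop:key} show that $\sigma(j(E))\in K$ is a root.
\end{proof}

\section{Proof of Theorems \ref{thm:kernels} and \ref{thm:points}}\label{sec:CM}

Suppose that $E/K$ has CM by the order $\cO$ of discriminant $D$. We use the following standard facts; see \cite[\S\S7, 9, 11, 13]{Cox13} and \cite[Theorem II.2.2]{Silverman94}.
\begin{enumerate}
\item[(a)] We have $E(\CC)\simeq\CC/\Lambda$ for an invertible $\cO$-ideal $\Lambda$, so $E[11]\simeq\cO/11\cO$ as an $\cO$-module.
\item[(b)] The conjugates of $j(E)$ over $\QQ$ are the $h(\cO)$ invariants of the curves with CM by $\cO$. The field $\QQ(j(E))$ lies in the ring class field of $\cO$, so it is unramified at the primes not dividing $D$.
\item[(c)] For $g\in G_K$ and an ideal $\mathfrak a$ of $\cO$ we have $g(E[\mathfrak a])=E[g(\mathfrak a)]$.
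\end{enumerate}

\begin{proposition}\label{prop:CM}
An elliptic curve $E$ over a quadratic field $K$ has a $D_{10}$-structure if and only if $(K,j(E))$ appears in Table~\ref{table:CM}. The structure is then unique up to the order of its two lines.
\end{proposition}

\begin{proof}
Let $(C_1,C_2)$ be a $D_{10}$-structure. Then $E/C_1$ and $E/C_2$ are isomorphic over $\bar\QQ$ to one and the same Galois conjugate $E'$ of $E$. For $K\neq L$ this is Proposition~\ref{prop:key}. For $K=L$, Proposition~\ref{prop:MW} and Lemma~\ref{lemma:delta} give $(E,C_1)+(E,C_2)=c$, so $w$ exchanges these two points and we can take $E'=E$.

Let $\varphi_i\colon E\to E'$ be an isogeny with kernel $C_i$. The endomorphism $\hat\varphi_2\varphi_1$ has degree $121$. It differs from $\pm11=\pm\hat\varphi_2\varphi_2$, because $\varphi_1\neq\pm\varphi_2$. Hence $E$ has CM by an order $\cO$, say of discriminant $D$, and its conjugate $E'$ has CM by the same order.

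Write $E(\CC)=\CC/\Lambda$ and $C_i=\Lambda_i/\Lambda$. Since $\CC/\Lambda_i\simeq E'(\CC)$, the lattice $\Lambda_i$ is stable under $\cO$. So $C_1$ and $C_2$ are $\cO$-submodules of $E[11]$, and by (a) the ring $\cO/11\cO$ has two distinct ideals of order $11$. It follows that $D$ is a non-zero square modulo $11$, that $11\cO=\fl\bar\fl$ with $\fl\neq\bar\fl$, and that
\[
\{C_1,C_2\}=\{E[\fl],E[\bar\fl]\}.
\]
This proves uniqueness.

By (c), an element of $G_K$ stabilises $E[\fl]$ and $E[\bar\fl]$ if it fixes $\sqrt D$, and exchanges them otherwise. Thus these lines form a $D_{10}$-structure if and only if $G_K$ fixes $\sqrt{-11D}$. As $11\nmid D$, this is equivalent to
\begin{equation}\label{eq:K}
K=\QQ(\sqrt{-11D}).
\end{equation}
This field is ramified at $11$, while its subfield $\QQ(j(E))$ is not, by (b). Hence $j(E)\in\QQ$ and $h(\cO)=1$.

In particular $\fl$ is principal, so $44=t^2+|D|v^2$ for some positive integers $t$ and $v$. Trying $t=1,\dots,6$ gives
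\[
D\in\{-43,-40,-35,-28,-19,-8,-7\}.
\]
The discriminants $-35$ and $-40$ have class number $2$. The other five, with their $j$-invariants \cite[\S12.C]{Cox13} and the fields \eqref{eq:K}, make up Table~\ref{table:CM}.

Conversely, in each row $D$ is a non-zero square modulo $11$ and \eqref{eq:K} holds, so $(E[\fl],E[\bar\fl])$ is a $D_{10}$-structure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kernels}]
The ``only if'' part follows from Lemma~\ref{lemma:group} and Proposition~\ref{prop:CM}. For the converse, let $(K,j(E))$ be in Table~\ref{table:CM}. Then $K\neq L$, and $E/K$ has a $D_{10}$-structure $(C_1,C_2)$.

The elements of $G_{KL}$ stabilise $C_1$. Any other $g\in G_K$ exchanges $C_1$ and $C_2$, so its characteristic polynomial on $E[11]$ is $x^2+\det g$. Both $\det g$ and $-1$ are non-squares modulo $11$, so this polynomial splits and $g$ stabilises a line. Hence the local condition holds.

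A $G_K$-stable line would be different from $C_1$ and $C_2$. Then $G_{KL}$ would stabilise three lines and so act by scalars, and $H$ would have order $2$. Its generator fixes at most two of the twelve lines, so it would exchange at least five pairs of lines. Each pair would give a $D_{10}$-structure, contrary to the uniqueness in Proposition~\ref{prop:CM}.
\end{proof}

\begin{remark}
The absence of a stable line can also be checked directly. For the first row, take a curve over $\QQ$ of conductor $49$ with $j=-3375$. The prime $23=4^2+7$ splits completely in $KL=\QQ(\sqrt{-7},\sqrt{-11})$, and its Frobenius has trace $\pm8$. The discriminant $64-92=-28$ is non-zero modulo $11$, so this Frobenius stabilises only the lines $E[\fl]$ and $E[\bar\fl]$. These are exchanged by $G_K$, because $\sqrt{-7}\notin\QQ(\sqrt{77})$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:points}]
The curve $\XDt$ is attached to the subgroup of $\GL_2(\Fel)$ formed by the diagonal matrices of square determinant and the antidiagonal matrices of non-square determinant. It is therefore the quadratic twist, by $L/\QQ$ and the involution exchanging $C_1$ and $C_2$, of the curve $X_{\mathrm{sp}}(11)\simeq X_0(121)$ that classifies triples $(E,C_1,C_2)$ with $C_1\neq C_2$.

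Let $K$ be a quadratic field. A non-cuspidal $K$-point of a modular curve is always represented by an elliptic curve with level structure over $K$ \cite[Proposition VI.3.2]{DeligneRapoport73}, which here means a $D_{10}$-structure. By Proposition~\ref{prop:CM}, the non-cuspidal $K$-points are $(E,E[\fl],E[\bar\fl])$ and $(E,E[\bar\fl],E[\fl])$ for the rows of Table~\ref{table:CM} with field $K$. These two points are distinct, since the only automorphisms of $E$ are $\pm1$.

The curve $X_0(121)$ has ten cusps with field of definition $\QQ(\zeta_{11})$, and these cannot be defined over $KL$. Its other two cusps are rational and are exchanged by the involution, so they give a conjugate pair over $L$ on the twist.

Finally, taking $K=\QQ(i)$ shows that $\XDt$ has no rational points. Hence the two points of each row are conjugate.
\end{proof}

\begin{remark}
For $j(E)\neq0,1728$, Theorem~\ref{thm:main} remains true if the local condition is also read through the modular polynomial, that is, if we only assume that $\Phi_{11}(x,j(E))$ has a root modulo a density $1$ set of primes. If this polynomial is separable, then $C\mapsto j(E/C)$ is a $G_K$-equivariant bijection from lines to roots, and the assumption is equivalent to the local condition.

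If it is not separable, then as in the proof of Proposition~\ref{prop:CM} there is an endomorphism $\alpha\neq\pm11$ of degree $121$. The order $\cO=\End(E_{\bar\QQ})$ has unit group $\{\pm1\}$, so $\alpha$ is a non-zero non-unit of $\cO/11\cO$. Hence $\cO$ has an ideal $\fl$ of index $11$. By (b) we have $h(\cO)\leq2$, whereas an order of conductor divisible by $11$ has class number at least $10/3$ \cite[Theorem 7.24]{Cox13}. So $\fl$ is invertible and $E/E[\fl]$ has CM by $\cO$. By (b), the root $j(E/E[\fl])$ is a conjugate of $j(E)$, and therefore lies in $K$.
\end{remark}

\end{document}
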